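\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}
\def\E{\mathcal{E}}\def\Hn{\mathcal{H}}
\def\im{\operatorname{Im}}\def\re{\operatorname{Re}}
\def\kdz{\overline{K_2(0)}}

\title{\bf Sum rules for periodic orbits and the semiclassical form factor of all barrier and L-shaped billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate, for every translation surface of genus two, the periodic orbit sum that gives the form factor at the origin in the diagonal approximation. For a rectangle with a barrier of any height, the result is $1/2+1/q$ at a rational position $p/q$ and $1/2$ at every irrational position. For an L-shaped billiard it is $5/9+2/(3d)$, where $d\le\infty$ is the number of cells of the coarsest rectangular grid fitting the table. When the plane-wave eigenfunctions are discarded, the values become exactly $1/2$ and $5/9$. The sum is evaluated as a logarithmic mean with bounded remainder. The main tool is a sum rule for the squared areas of pencils of periodic orbits, valid on every surface of the hyperelliptic components in any genus.
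\end{abstract}

\section{Introduction}

The levels of a quantum billiard are expected to follow Poisson statistics if the classical motion is integrable \cite{BT}, and random matrix statistics if it is chaotic \cite{BGS84}. Rational polygons generally belong to neither class \cite{RB}. Their levels show intermediate statistics, for which the semi-Poisson model \cite{BGerS} is the usual reference. These three models are distinguished by the value $\kdz$ of the two-point form factor at small argument, which is $1$, $0$ and $1/2$ respectively.

In the diagonal approximation, the trace formula expresses $\kdz$ through the squared areas of the pencils of periodic orbits \cite{BGS01}. This sum has been evaluated in cases where the orbits can be enumerated: Veech right triangles \cite{BGS01}, a rectangle with a barrier on its symmetry axis \cite{Wie,Thesis}, and a rectangle with a barrier of irrational height at a rational position $p/q$. In the last case Giraud \cite{Gir} obtained $1/2+1/q$, from the counting results of \cite{EMS} and a long arithmetic calculation.

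Bogomolny later associated random unitary matrices with barrier billiards \cite{Bog1,Bog2}. Using random-phase, diagonal and paraxial approximations, he found $1/2$ for all positions and heights, provided the plane-wave eigenfunctions that exist at rational positions are discarded. In \cite{Bog2} he also reports a private communication according to which discarding them turns Giraud's value into $1/2$, and he notes that this universality is unexplained.

In this paper we evaluate the periodic orbit sum without enumerating the orbits. Our tables consist of two rectangles $[-a_1,0]\times[0,b_1]$ and $[0,a_2]\times[0,b_2]$, with $b_2\le b_1$, which communicate through the opening $\{0\}\times[0,b_*)$. If $0<b_*<b_2$, the table \emph{has a barrier}; the usual barrier billiard is the case $b_1=b_2$. If $b_*=b_2<b_1$, it is \emph{L-shaped}. When $a_1/a_2=p_1/p_2$ and $b_1/b_2=s_1/s_2$ are fractions in lowest terms, we put
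\begin{equation}\label{defd}
d=p_1s_1+p_2s_2 .
\end{equation}
When either ratio is irrational we put $d=\infty$. As in \cite{Gir}, accidental equalities of length between orbits of different directions must be excluded. We do so by assuming
\begin{equation}\label{nondeg}
(b_1/a_1)^2\notin\Q(a_2/a_1,\,b_2/b_1),
\end{equation}
which holds for all but countably many vertical stretchings of any table.

\begin{theorem}\label{main}
Assume \eqref{nondeg}, and let $K^{\rm diag}$ be the diagonal form factor \eqref{kdiag} at wave number $k$. Uniformly for $1/k\le\tau_1<\tau_2$,
\begin{equation}\label{logmean}
\int_{\tau_1}^{\tau_2}K^{\rm diag}(\tau)\,\frac{d\tau}{\tau}=\kdz\,\log\frac{\tau_2}{\tau_1}+O(1),
\end{equation}
where
\[
\kdz=\frac12+\frac1d\quad\text{(barrier)},\qquad
\kdz=\frac59+\frac{2}{3d}\quad\text{(L-shaped)}.
\]
If the plane-wave eigenfunctions are removed (Section \ref{plane}), the same holds with $\kdz=1/2$ and $\kdz=5/9$ respectively, whatever the value of $d$.
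\end{theorem}

Giraud's value is the case $b_1=b_2$, $d=q$, $b_*/b_1\notin\Q$. The theorem proves, for the periodic orbit sum, the universality predicted in \cite{Bog2}. It extends this universality to chambers of unequal heights, and shows that L-shaped tables have a different universal value. It follows from Theorem \ref{surf}, which covers every translation surface of genus two. As in earlier work, the identification of $K^{\rm diag}$ with the form factor of the actual spectrum is heuristic, and we do not prove it.

The method is inspired by Eskin, Kontsevich and Zorich \cite{EKZ}, who compare the Laplacian of a function on the space of flat surfaces with its growth when a cylinder becomes long. On the surfaces studied here their formula determines the count of cylinders weighted by area (see also \cite{AEZ}). The form factor requires the \emph{squared} area, and also a count of pairs of cylinders with commensurable lengths. The constant for the squared area is known for generic surfaces \cite{Vor,BG}, and so, in an averaged sense, for surfaces with dense $SL(2,\R)$ orbit \cite{EMM}. We show that it is the same on every surface, we determine the contribution of the pairs, and we obtain bounded remainders. No classification of orbit closures is needed.

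Section \ref{orbits} describes the periodic orbits. Section \ref{asym} proves the sum rules, and Section \ref{ff} deduces the form factor. Two geometric estimates are proved in the Appendix.

\section{Periodic orbits in billiards of genus two}\label{orbits}

\subsection{The translation surface}

For $n\ge5$, let $\Hn_n$ be the set of translation surfaces $X$ of unit area that are double covers of the $z$-sphere, with flat structure given by
\begin{equation}\label{omega}
\omega=\frac{dz}{\sqrt{(z-z_1)\cdots(z-z_n)}},
\end{equation}
the $z_i$ being distinct. These sets are the hyperelliptic components of the strata $\Hn(2g-2)$ for $n=2g+1$ and $\Hn(g-1,g-1)$ for $n=2g+2$. Every unit-area surface of genus two lies in $\Hn_5$ or $\Hn_6$.

The zeros of $\omega$ lie over $z=\infty$. The normalization \eqref{omega} fixes $z$ up to a rotation and a translation. We call the $z_i$, and the points of $X$ above them, branch points. We write $\mu$ for the area measure and $\iota$ for the involution exchanging the sheets. Let $\Lambda$ be the image and $N$ the kernel of the period map $\omega:H_1(X,\Z)\to\C$. If $\Lambda$ is a lattice, $X$ covers the torus $\C/\Lambda$ and we let $d$ be the degree. Otherwise we set $d=\infty$.

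Scale one of our tables so that its area is $\mathcal A=1/4$. Its four reflected copies form two tori of sizes $2a_i\times2b_i$, glued crosswise along a vertical slit of length $2b_*$. This surface is in $\Hn_6$ if the table has a barrier and in $\Hn_5$ if it is L-shaped. Its homology is the sum of the homologies of the two tori, so $\Lambda$ is generated by $2a_1,2a_2,2ib_1,2ib_2$. The two definitions of $d$ therefore agree.

\subsection{Cylinders}

Periodic orbits fill maximal open cylinders. A cylinder $C$ has a circumference $w_C$, a height $h_C$, an area $A_C=w_Ch_C$ and a modulus $m_C=h_C/w_C=A_C/w_C^2$. We write $\gamma_C$ for its central closed geodesic and $\pm v_C$ for the period of $\gamma_C$. The next fact is well known.

\begin{lemma}\label{cyl}
Each cylinder of $X\in\Hn_n$ is invariant under $\iota$ and contains exactly two branch points, both on $\gamma_C$.
\end{lemma}

\begin{proof}
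The flat metric descends to the sphere, with cone angle $\pi$ at each $z_i$. A closed geodesic of $C$ that avoids the branch points projects to a simple closed geodesic. By the Gauss--Bonnet formula, the side of it not containing $\infty$ contains two of the $z_i$. Move the geodesic parallel to itself into that side. The first cone point it meets is a branch point, so $C$ contains a fixed point of $\iota$ and $\iota C=C$. In a flat coordinate $u\in\C/w_C\Z$ centred at this point, $\iota$ is $u\mapsto-u$. Its fixed points are $0$ and $w_C/2$.
\end{proof}

In particular a direction carries at most $n/2$ cylinders. The only counting result needed for our theorems is Masur's bound \cite{Mas}: on a fixed surface, the number of saddle connections of length at most $L$ is $O(L^2)$. The same bound holds for cylinders, since a saddle connection borders at most two of them.

\subsection{Cylinders with commensurable lengths}

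Two distinct parallel cylinders $C,C'$ form a \emph{resonant pair} if $w_C/w_{C'}\in\Q$. We then write $W$ for the least common multiple of $w_C$ and $w_{C'}$, and orient $\gamma_C$ and $\gamma_{C'}$ in the same direction.

By Lemma \ref{cyl}, these two curves are the full preimages of two disjoint arcs of the sphere. The complement of the arcs is connected and contains a branch point, so $X\setminus(\gamma_C\cup\gamma_{C'})$ is connected. Hence $\gamma_C,\gamma_{C'}$ are part of a basis of $H_1(X,\Z)$, and
\begin{equation}\label{kappa}
\kappa=\frac{W}{w_C}\gamma_C-\frac{W}{w_{C'}}\gamma_{C'}
\end{equation}
is a nonzero primitive element of $N$.

For a holomorphic form $\eta$, put $\|\eta\|^2=\frac i2\int\eta\wedge\bar\eta$ and $x_C=\eta(\gamma_C)$. In $C$ write $\eta=G(u)\,du$. The mean of $G$ on each closed geodesic of $C$ is $x_C/w_C$, so
\begin{equation}\label{modes}
\int_C|G|^2d\mu=m_C|x_C|^2+\int_C|G-x_C/w_C|^2d\mu .
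\end{equation}

\begin{lemma}\label{gram}
Let $X$ have genus two and be filled by parallel cylinders with commensurable circumferences. Let $\eta$ be a holomorphic form with $\int\eta\wedge\bar\omega=0$. If there is one cylinder, then $x_C=0$. Otherwise, let $\kappa$ be the class \eqref{kappa} of the two cylinders of smallest circumference. Then each $x_C$ is a real multiple of $\eta(\kappa)$, and
\[
\sum_Cm_C|x_C|^2=\beta\,|\eta(\kappa)|^2,\qquad\text{where}\quad\beta=\sum_{\{C,C'\}}\frac{A_CA_{C'}}{W^2}.
\]
\end{lemma}

\begin{proof}
Orthogonality reads $\int G\,d\mu=\sum h_Cx_C=0$, which settles the first case.

Suppose there are three cylinders. Any two of their classes form a basis of the same Lagrangian sublattice, and their circumferences are positive. So we can label them with $\gamma_3=\gamma_1+\gamma_2$. If there are two cylinders, set $m_3=0$ in what follows.

The Hermitian form $Q(x)=m_1|x_1|^2+m_2|x_2|^2+m_3|x_1+x_2|^2$ has determinant $D=m_1m_2+m_1m_3+m_2m_3$. The vector $w=(w_1,w_2)$ satisfies $Q(w)=\sum A_C=1$ and $Q(x,w)=\sum h_Cx_C=0$. The Gram determinant of $x$ and $w$ therefore gives
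\[
Q(x)=D\,|x_1w_2-x_2w_1|^2 .
\]
All pairs of circumferences have the same greatest common divisor $\varrho$. Thus $x_1w_2-x_2w_1=\varrho\,\eta(\kappa)$, and the pair $\{i,j\}$ contributes $\varrho^2m_im_j$ to $\beta$. This proves the identity. Finally, $x$ solves $Q(x,w)=0$ and $x_1w_2-x_2w_1=\varrho\,\eta(\kappa)$, an invertible linear system with real coefficients.
\end{proof}

\section{Asymptotics for the periodic orbit areas}\label{asym}

\subsection{Averages over deformed surfaces}

For $|t|<1$ let $g_tv=(v+t\bar v)/\sqrt{1-|t|^2}$. This linear map preserves area. The surface $X_t=g_tX\in\Hn_n$ has the same points, measure $\mu$, cylinders and areas $A_C$ as $X$, and each period $v$ is replaced by $g_tv$. We write $\langle\cdot\rangle_T$ for the mean over the circle $|t|=\tanh T$, on which $g_t$ has singular values $e^{\pm T}$ and
\begin{equation}\label{logT}
\log(1-|t|^2)=-2T+O(1).
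\end{equation}
With $P(t,\xi)=(1-|t|^2)/|\xi-t|^2$ the Poisson kernel, one has
\begin{equation}\label{poisson}
|g_tv|^{-2}=|v|^{-2}P(t,-v/\bar v).
\end{equation}
Counting by means of such circle averages goes back to \cite{EM}.

\begin{lemma}\label{avg}
Consider a family of nonzero vectors $v$, of which $O(L^2)$ have length at most $L$, with bounded weights $\alpha_v$. Then for $T\ge0$
\begin{gather*}
\Big\langle\sum_v\log^+\frac{e}{|g_tv|}\Big\rangle_T=O(1),\\
\Big\langle\sum_{|g_tv|\le1}\frac{\alpha_v}{|g_tv|^2}\Big\rangle_T=\sum_{|v|\le e^T}\frac{\alpha_v}{|v|^2}+O(1).
\end{gather*}
\end{lemma}

\begin{proof}
On the circle, $|g_tv|^2=|v|^2(e^{2T}\sin^2\theta+e^{-2T}\cos^2\theta)$ with $\theta$ uniform in $[0,\pi/2]$. Hence $|g_tv|\ge e^{-T}|v|$ and $|g_tv|\ge\frac2\pi\theta e^T|v|$.

By the first bound, only vectors with $|v|\le e^{T+1}$ enter the first average, and only those with $|v|\le e^T$ enter the second. By the second bound,
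\[
\Big\langle\log^+\frac e{|g_tv|}\Big\rangle_T\le\frac{e^{1-T}}{|v|},\qquad
\big\langle\min(1,|g_tv|^{-2})\big\rangle_T\le\frac{2e^{-T}}{|v|}.
\]
Moreover $\langle|g_tv|^{-2}\rangle_T=|v|^{-2}$ by \eqref{poisson}. Both claims now follow from $\sum_{|v|\le L}|v|^{-1}=O(L)$.
\end{proof}

Errors will be measured by
\[
\E(X)=1+\sum_\sigma\log^+\frac{e}{|\sigma|},
\]
where $\sigma$ runs over the saddle connections. By Masur's bound and Lemma \ref{avg},
\begin{equation}\label{Ebound}
\langle\E(X_t)\rangle_T=O(1).
\end{equation}
Constants in $O(\E)$ will depend only on $n$, and on $d$ when it is finite. Constants in the asymptotics in $T$ or $L$ may depend on $X$.

\begin{lemma}\label{motion}
There are hyperelliptic coordinates $Z_t$ on $X_t$ in which $\omega+t\bar\omega$ has the form \eqref{omega}, and such that $Z_t(x)$ is holomorphic in $t$ for each point $x$ other than a zero of $\omega$. The normalized coordinate of $X_t$ is
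\begin{equation}\label{scale}
z^{(t)}=(1-|t|^2)^{1/(n-2)}Z_t .
\end{equation}
\end{lemma}

\begin{proof}
The Beltrami coefficient $t\bar\omega/\omega$ descends to the sphere. Let $\phi_t$ be the quasiconformal homeomorphism with this coefficient that fixes $z_1,z_2,\infty$. By the Ahlfors--Bers theorem \cite{AB}, $\phi_t(z)$ is holomorphic in $t$ for each $z$.

The forms $\omega+t\bar\omega$ and $d\phi_t/\sqrt{\prod(\phi_t-\phi_t(z_i))}$ are holomorphic on $X_t$ and have the same zeros. Their ratio is therefore a nonzero constant $\chi(t)$. The periods of both forms are holomorphic in $t$, hence so is $\chi$. Take $Z_t=\chi(t)^{-2/(n-2)}\phi_t$. Multiplying the coordinate by $\lambda$ multiplies \eqref{omega} by $\lambda^{1-n/2}$, which gives both assertions.
\end{proof}

\subsection{Sum rules for single cylinders}

Define
\begin{gather*}
F_1(X)=\sum_{i<j}\log|z_i-z_j|,\qquad F_2(X)=\sum_i\int_X\log|z-z_i|\,d\mu,\\
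\operatorname{Var}(X)=\min_{z_0\in\C}\int_X|z-z_0|^2d\mu .
\end{gather*}
The two branch points in a cylinder of large modulus are exponentially close, and the area of the cylinder is concentrated around them. This leads to the following estimates, proved in parts a and b of the Appendix.

\begin{proposition}\label{F}
For $X\in\Hn_n$ and $p=1,2$,
\[
F_p(X)=-\pi\sum_{w_C\le1}\frac{A_C^p}{w_C^2}+O(\E).
\]
Moreover $\int\log^+|z-z_i|\,d\mu$ and $\log\operatorname{Var}(X)$ are $O(\E)$.
\end{proposition}

\begin{theorem}\label{sumrule}
For every $n\ge5$ and every $X\in\Hn_n$,
\begin{align}
\sum_{w_C\le L}\frac{A_C}{w_C^2}&=\frac{n(n-1)}{\pi(n-2)}\log L+O(1),\label{rule1}\\
\sum_{w_C\le L}\frac{A_C^2}{w_C^2}&=\frac{2n}{\pi(n-2)}\log L+O(1).\label{rule2}
\end{align}
\end{theorem}

The constant in \eqref{rule1} is that of \cite{EKZ}.

\begin{proof}
If $z(x)\ne z(x')$, then $Z_t(x)-Z_t(x')$ never vanishes, so $\log|Z_t(x)-Z_t(x')|$ is harmonic in $t$. Its mean on each circle is its value at $t=0$. By \eqref{scale} and \eqref{logT},
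\[
\langle F_1(X_t)\rangle_T=-\frac{n(n-1)}{n-2}T+O(1),\qquad
\langle F_2(X_t)\rangle_T=-\frac{2n}{n-2}T+O(1).
\]
For $F_2$ we used that $\mu$ does not depend on $t$; the bound on $\log^+$ justifies exchanging the two integrals. On the other hand, Proposition \ref{F}, Lemma \ref{avg} and \eqref{Ebound} give
\[
\langle F_p(X_t)\rangle_T=-\pi\sum_{w_C\le e^T}\frac{A_C^p}{w_C^2}+O(1).\qedhere
\]
\end{proof}

\subsection{Sum rule for resonant pairs}\label{pairs}

Let $B(L)$ be the sum of $A_CA_{C'}/W^2$ over the unordered resonant pairs with $W\le L$.

\begin{theorem}\label{pairrule}
Let $X\in\Hn_n$ with $n=5$ or $6$. If $d=\infty$, then $B(L)$ is bounded. Otherwise
\[
B(L)=\frac{6}{\pi d}\,\frac{n-4}{n-2}\,\log L+O(1).
\]
\end{theorem}

The proof occupies the rest of this subsection. The rank of $N$ is $0$, $1$ or $2$, and it is $2$ exactly when $d<\infty$. If $N=0$, there is no resonant pair, by \eqref{kappa}.

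For the other two cases we use the second holomorphic form, as in \cite{McM}. Let $V$ be the kernel of $\omega$ in $H_1(X,\R)$. Its complement $V^\perp$ for the intersection form is spanned by the Poincar\'e duals of $\re\omega$ and $\im\omega$. Both are symplectic planes, and they are the same for all $X_t$. A holomorphic form on $X_t$ is orthogonal to $\omega+t\bar\omega$ exactly when it vanishes on $V^\perp$. Up to scale, the only such form is
\[
\eta_t=(Z_t-Z_t^0)(\omega+t\bar\omega),\qquad Z_t^0=\int Z_t\,d\mu .
\]
The constant $Z_t^0$ is also the ratio of the periods of $Z_t(\omega+t\bar\omega)$ and $\omega+t\bar\omega$ on any nonzero element of $V^\perp$. So the periods of $\eta_t$ are holomorphic in $t$.

Take a basis $\kappa_1,\kappa_2$ of $V$ with $\kappa_1\cdot\kappa_2>0$. By Riemann's bilinear relation, $\eta_t(\kappa_1)\neq0$, and the holomorphic function $f(t)=\eta_t(\kappa_2)/\eta_t(\kappa_1)$ satisfies
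\begin{equation}\label{bilinear}
\frac{\|\eta_t\|^2}{|\eta_t(\kappa_1)|^2}=\frac{\im f(t)}{\kappa_1\cdot\kappa_2}.
\end{equation}

\paragraph{Rank one.} This case includes the usual barrier billiard at an irrational position. Let $\kappa_1$ generate $N$, and let $U(t)$ be the positive harmonic function \eqref{bilinear}. Every resonant pair has $\kappa=\pm\kappa_1$. By \eqref{kappa}, the Cauchy--Schwarz inequality, \eqref{modes} and $A_C+A_{C'}\le1$, any holomorphic form satisfies
\[
|\eta(\kappa)|^2\le W^2\Big(\frac1{A_C}+\frac1{A_{C'}}\Big)\big(m_C|x_C|^2+m_{C'}|x_{C'}|^2\big)\le\frac{W^2}{A_CA_{C'}}\|\eta\|^2 .
\]
Applying this on $X_t$ and using \eqref{poisson}, we get for all $t$
\[
U(t)\ge\frac{A_CA_{C'}}{W^2}\,P(t,-v_C/\bar v_C).
\]
By Herglotz's theorem, a nonnegative harmonic function is the Poisson integral of a unique nonnegative measure. The measure of $U$ therefore has an atom of mass at least $A_CA_{C'}/W^2$ at $-v_C/\bar v_C$. Different directions give different points, and a direction carries at most three pairs. The total mass is $U(0)$, so $B(L)\le3U(0)$ for all $L$.

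\paragraph{Rank two.} The directions of cylinders are now those of the primitive vectors $v\in\Lambda$. In each of them $X$ is filled by cylinders with $w_C/|v|\in\{1,\dots,d\}$. Let $\beta(v)$ be the quantity of Lemma \ref{gram}, with $\beta(v)=0$ if there is one cylinder. The number $|v|^2\beta(v)$ lies in $[0,1]$ and is unchanged by $g_t$. Since $|v|\le W\le d^2|v|$,
\begin{equation}\label{Bbeta}
B(L)=\sum_{|v|\le L}\beta(v)+O(1),
\end{equation}
where $v$ runs over the primitive vectors up to sign.

We need the classical complementary torus (see \cite{Kuhn}). The covering induces a surjection $H_1(X,\Z)\to\Lambda$ with kernel $N$. Its adjoint identifies $\Lambda$ with the primitive sublattice orthogonal to $N$, and multiplies intersection numbers by $d$. Since $H_1(X,\Z)$ is unimodular, $N$ has the same discriminant as this sublattice. Thus a positive basis of $N$ has $\kappa_1\cdot\kappa_2=d$, and the projection of $H_1(X,\Z)$ to $V$ is the dual lattice $N/d$. If $\eta_0$ is rescaled to a form $\eta$ with $\eta(\kappa_1)=d$, then
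\begin{equation}\label{second}
\eta\big(H_1(X,\Z)\big)=\Z+f\Z,\qquad\|\eta\|^2=d\,\im f .
\end{equation}
So integrating $\eta$ gives a covering $X\to\C/(\Z+f\Z)$ of degree $d$.

Let $y(X)\ge\sqrt3/2$ be the largest value of $\im f$ over the positive bases of $N$. Part c of the Appendix proves the following.

\begin{proposition}\label{y}
One has $y(X)=d\sum_{|v|\le1}\beta(v)+O(\E)$ and $\log y(X)=O(\E)$.
\end{proposition}

Let $\Delta$ be the modular discriminant. The function $\Phi=\log\im f+\frac16\log|\Delta(f)|$ does not depend on the positive basis of $N$. The product formula for $\Delta$ gives $\Phi=-\pi y/3+\log y+O(1)$. By Proposition \ref{y}, Lemma \ref{avg}, \eqref{Ebound} and \eqref{Bbeta},
\begin{equation}\label{phi1}
\langle\Phi(X_t)\rangle_T=-\frac{\pi d}{3}B(e^T)+O(1).
\end{equation}
Now fix the basis. Since $\Delta$ does not vanish, \eqref{bilinear} shows that $\Phi(X_t)-\log\|\eta_t\|^2$ is harmonic. By \eqref{scale},
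\[
\|\eta_t\|^2=(1-|t|^2)\int|Z_t-Z_t^0|^2d\mu=(1-|t|^2)^{\frac{n-4}{n-2}}\operatorname{Var}(X_t).
\]
As $\log\operatorname{Var}=O(\E)$, we obtain
\begin{equation}\label{phi2}
\langle\Phi(X_t)\rangle_T=-2\,\frac{n-4}{n-2}\,T+O(1).
\end{equation}
Comparing \eqref{phi1} and \eqref{phi2} proves Theorem \ref{pairrule}. \qed

The ratio $(n-4)/(n-2)$, equal to $1/3$ or $1/2$, is the second Lyapunov exponent in genus two, computed by Bainbridge \cite{Bai}.

\section{Calculation of the form factor at the origin}\label{ff}

\subsection{Definitions}

Let $\bar\rho=\mathcal A/4\pi$ be the mean density of levels. The diagonal form factor of \cite{BGS01,Gir} is
\begin{equation}\label{kdiag}
K^{\rm diag}(\tau)=\frac1{8\pi^2\bar\rho}\sum_l\frac{S_l^2}{l}\,\delta(l-4\pi k\bar\rho\tau).
\end{equation}
Here $l$ runs over the distinct lengths of periodic orbits, repetitions included. The amplitude $S_l$ is the total area of the cylinders, with direction in the first quadrant, whose circumference divides $l$.

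For any unit-area translation surface put
\[
S(v)=\sum_{C:\ v\in\Z v_C}A_C,\qquad
\Sigma(L)=\sum_{0<|v|\le L}\frac{S(v)^2}{|v|^2},
\]
where $v$ runs over $\Lambda$ up to sign. Only finitely many terms are nonzero.

For our tables, \eqref{nondeg} implies that elements of $\Lambda$ of equal length differ only by the signs of their coordinates. Hence $S_l=S(v)$ for the vector $v$ of length $l$ in the first quadrant. By symmetry $S(\bar v)=S(v)$, and the two axes contribute $O(1)$ to $\Sigma$. Since $8\pi^2\bar\rho=\pi/2$,
\begin{equation}\label{link}
\int_{\tau_1}^{\tau_2}K^{\rm diag}(\tau)\frac{d\tau}\tau=\frac{\Sigma(l_2)-\Sigma(l_1)}{\pi}+O(1),\qquad l_j=4\pi k\bar\rho\tau_j .
\end{equation}
For a rectangle, $S=1$ on a lattice of covolume one. Then $\Sigma(L)=\pi\log L+O(1)$, and \eqref{link} gives the Poisson value $\kdz=1$.

\subsection{Barrier and L-shaped billiards}

\begin{theorem}\label{surf}
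For every unit-area translation surface of genus two,
\[
\Sigma(L)=\pi K\log L+O(1),\qquad K=\frac{n}{3(n-2)}+\frac{2(n-4)}{d\,(n-2)},
\]
where $n=5$ if $\omega$ has one zero and $n=6$ if it has two.

For any $n\ge5$ and any $X\in\Hn_n$,
\[
\Sigma(L)\ge\frac{\pi n}{3(n-2)}\log L-O(1).
\]
Equality holds up to $O(1)$ if $X$ has no resonant pair, in particular if $N=0$.
\end{theorem}

\begin{proof}
Expanding the square gives
\[
\Sigma(L)=\sum_{w_C\le L}\frac{A_C^2}{w_C^2}\sum_{j\le L/w_C}\frac1{j^2}
+2\sum_{W\le L}\frac{A_CA_{C'}}{W^2}\sum_{j\le L/W}\frac1{j^2}.
\]
Replace each inner sum by $\pi^2/6$. This changes a term by $O(1/(w_CL))$ or $O(1/(WL))$. There are $O(x^2)$ cylinders with $w_C\le x$ and $O(x^2)$ pairs with $W\le x$, so the total change is bounded. Therefore
\[
\Sigma(L)=\frac{\pi^2}6\Big(\sum_{w_C\le L}\frac{A_C^2}{w_C^2}+2B(L)\Big)+O(1),
\]
and it remains to apply Theorems \ref{sumrule} and \ref{pairrule}.
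\end{proof}

For $n=6$ we find $K=1/2+1/d$, and for $n=5$ we find $K=5/9+2/(3d)$. With \eqref{link}, this proves the first part of Theorem \ref{main}.

\subsection{Removal of the plane waves}\label{plane}

Suppose $d<\infty$, and write $a_i=p_ia_0$ and $b_i=s_ib_0$. The functions
\[
\sin(\pi jx_1/a_0)\,\sin(\pi j'x_2/b_0),\qquad j,j'\ge1,
\]
vanish on all the walls, so they are Dirichlet eigenfunctions of the table. Their eigenvalues form the spectrum of an $a_0\times b_0$ rectangle. This spectrum has mean density $\bar\rho/d$, and its trace formula has amplitude $4a_0b_0=1/d$ at each vector of $\Lambda$.

Removing these levels means replacing $\bar\rho$ by $(1-1/d)\bar\rho$ and $S(v)$ by $S(v)-1/d$, for $v\in\Lambda$, in \eqref{kdiag}. Equation \eqref{link} then holds with $\Sigma$ replaced by
\[
\Sigma^*(L)=\frac{d}{d-1}\sum_{0<|v|\le L}\frac{(S(v)-1/d)^2}{|v|^2}.
\]
Summing over repetitions as above and using \eqref{rule1}, we have
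\[
\sum_{0<|v|\le L}\frac{S(v)}{|v|^2}=\frac{\pi n(n-1)}{6(n-2)}\log L+O(1).
\]
Since $\Lambda$ has covolume $1/d$, we also have $\sum_{0<|v|\le L}|v|^{-2}=\pi d\log L+O(1)$. Hence $\Sigma^*(L)=\pi K^*\log L+O(1)$, where
\[
\Big(1-\frac1d\Big)K^*=\frac n{3(n-2)}+\frac1d\left[\frac{2(n-4)}{n-2}-\frac{n(n-1)}{3(n-2)}+1\right].
\]
The bracket equals $-1/2$ for $n=6$ and $-5/9$ for $n=5$. Therefore
\begin{equation}
K^*=\frac12\quad\text{(barrier)},\qquad K^*=\frac59\quad\text{(L-shaped)},
\end{equation}
which completes the proof of Theorem \ref{main}.

\medskip
We end with three comments. First, the result can be checked by hand for the L-shaped table made of three equal rectangles, for which $d=3$. Two thirds of the primitive vectors $v$ carry two cylinders, with $S(jv)=1/3$ for odd $j$ and $S(jv)=1$ for even $j$. The others carry one cylinder, of circumference $3|v|$. This gives
\[
K=3\Big[\frac23\Big(\frac34\cdot\frac19+\frac14\Big)+\frac13\cdot\frac19\Big]=\frac79=\frac59+\frac2{3\cdot3}.
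\]

Second, whenever $L^{-2}\sum_{|v|\le L}S(v)^2$ has a limit, partial summation shows that this limit is $\pi K/2$. The logarithmic mean can then be replaced by an ordinary mean. The limit exists on Veech surfaces, because cylinders and resonant pairs fall into finitely many orbits of the affine group, each with quadratic asymptotics \cite{Vee}. A barrier of rational position and rational height gives a Veech surface \cite{GJ}, and irrational heights are treated in \cite{Gir}. So $1/2+1/q$ holds as an ordinary mean for every height. We do not prove that the ordinary mean exists on all surfaces. A general convergence theorem for Siegel--Veech counts has been announced by Solan (see \cite{GF}); it is not used here.

Third, the right triangle with an angle $\pi/M$, for $M=5$ or $M\ge7$, unfolds to a surface in $\Hn_n$. Here $n=M$ for odd $M$ and $n=M/2+1$ for even $M$. The form factor found in \cite{BGS01} is $(M+\varepsilon)/(3(M-2))$ with $\varepsilon=0$, $2$ or $6$. The values $\varepsilon=0$ for odd $M$ and $\varepsilon=2$ for even $M$ both give $n/(3(n-2))$. By Theorem \ref{surf}, this is the minimum over the whole of $\Hn_n$, and any excess comes from resonant pairs.

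\section*{Appendix}

In this appendix we prove Propositions \ref{F} and \ref{y}. Positive constants $c$ and the constants implied by $O$ and $\asymp$ depend only on $n$, and in part c also on $d$. Let $\epsilon$ be the minimum of $1$ and the length of the shortest saddle connection, so that $1+\log(1/\epsilon)\le\E$. The open neighbourhoods of radius $\epsilon/2$ of the zeros are disjoint embedded cones. In the $z$-plane, $\mu$ has density $2\prod|z-z_i|^{-1}$.

\subsection*{a. Position of the branch points}

Let $R$ be the diameter of $\{z_1,\dots,z_n\}$. Let $\delta_i\le r_i$ be the distances from $z_i$ to its nearest and second nearest neighbours in this set.

\begin{lemma}\label{size}
One has $R\ge c$, and $\log R$ and $\log r_i$ are $O(\E)$.
\end{lemma}

\begin{proof}
On the disc $|z-z_i|\le r_i$, three of the factors $|z-z_j|$ are at most $2r_i$, and the others are at most $2R$. The total area is $1$, so $r_i\ge cR^{3-n}$. As $r_i\le R$, this also gives $R\ge c$.

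It remains to bound $R$ from above. Project the branch points on a segment realizing the diameter, and draw the perpendicular through the middle of the largest gap. This line separates the branch points. With a suitable arclength parameter $s$, it satisfies $|z-z_j|\ge c(R+|s|)$ for all $j$. It is therefore a loop through $\infty$ of flat length $O(R^{1-n/2})$.

The cones of radius $\epsilon/2$ project to a disc around $\infty$. This disc contains no $z_j$, since $\iota$ either rotates the single cone or exchanges the two cones. A loop through $\infty$ of length less than $\epsilon$ stays in the disc and cannot separate the branch points. Hence $\epsilon=O(R^{1-n/2})$.
\end{proof}

\begin{lemma}\label{long}
There is a constant $m_0>1$ with the following properties, where a cylinder is called long if $m_C\ge m_0$.

(i) If a long cylinder $C$ contains $z_i$ and $z_j$, then $|z_i-z_j|=\delta_i$,
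\[
\pi m_C=\log(r_i/\delta_i)+O(1),
\]
and $|z-z_i|\ge cr_i$ outside $C$.

(ii) If $z_i$ lies in no long cylinder, then $\delta_i\ge cr_i$.
\end{lemma}

\begin{proof}
Let $C$ contain $z_i$ and $z_j$, with $m_C\ge2$. The function $\zeta=2\cos(2\pi u/w_C)$ identifies $C/\iota$ with the interior of the ellipse with foci $\pm2$ and semi-minor axis $2\sinh\pi m_C$. On it $z$ is a univalent function of $\zeta$, which takes the values $z_i,z_j$ at $2,-2$ and omits the other branch points. Koebe's distortion theorem gives
\begin{equation}\label{koebe}
\left|\frac{z-z_i}{\zeta-2}\right|\asymp|z_i-z_j|\qquad\text{for }\zeta\in[-2,2].
\end{equation}
By the one-quarter theorem, $z(C)$ contains the disc of radius $ce^{\pi m_C}|z_i-z_j|$ around $z_i$. For large $m_C$ it follows that $|z_i-z_j|=\delta_i$ and
\begin{equation}\label{upper}
\pi m_C\le\log(r_i/\delta_i)+O(1).
\end{equation}

Conversely, let $z_j$ be the nearest neighbour of $z_i$. Put $\Theta=\log(r_i/\delta_i)-c_1$ for a large constant $c_1$, and suppose $\Theta>5$. The formula
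\[
z=\tfrac12(z_i+z_j)+\tfrac12(z_i-z_j)\cos s,\qquad s\in\C/2\pi\Z,\quad|\im s|<\Theta,
\]
parametrizes an annulus in $X$. On it $\omega=\psi(s)\,ds$ with $\psi=\pm i\prod_{k\ne i,j}(z-z_k)^{-1/2}$, and $|z-z_i|\le\delta_ie^{|\im s|}$. Let $\psi_0$ be the mean of $\psi$ on $[0,2\pi]$. If $c_1$ is large enough,
\[
|\psi(s)/\psi_0-1|\le\tfrac12e^{|\im s|-\Theta}.
\]
The primitive $\Psi(s)=\int_0^s\psi/\psi_0$ then satisfies $\Psi(s+2\pi)=\Psi(s)+2\pi$ and $|\Psi(s)-s|\le3$. It is injective on the strip because $\re\Psi'>0$. By Rouch\'e's theorem its image contains the strip $|\im\Psi|<\Theta-5$. So $z_i$ lies in a cylinder $C'$ with
\begin{equation}\label{lower}
\pi m_{C'}\ge\Theta-5=\log(r_i/\delta_i)-O(1).
\end{equation}

If two distinct cylinders meet, the closed geodesics of each cross the other. Then $w_C\ge h_{C'}$ and $w_{C'}\ge h_C$, so $m_Cm_{C'}\le1$. Choose $m_0$ so large that, for a long cylinder $C$, \eqref{upper} and \eqref{lower} force $m_{C'}>1$. Then $C'=C$, and (i) follows. Assertion (ii) follows from \eqref{lower}.
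\end{proof}

\subsection*{b. Proof of Proposition \ref{F}}

Long cylinders have $w_C\le1$. There are at most $2\E$ other cylinders with $w_C\le1$, and each has $m_C<m_0$. It therefore suffices to prove
\[
F_p=-\pi\sum_{C\ \rm long}A_C^{p-1}m_C+O(\E).
\]
By Lemmas \ref{size} and \ref{long}, $\log|z_i-z_j|$ equals $-\pi m_C+O(\E)$ if both points lie in a long cylinder $C$. It is $O(\E)$ otherwise. This settles $p=1$.

For $|z-z_i|\ge2R$, the density of $\mu$ is $\asymp|z-z_i|^{-n}$. With Lemma \ref{size}, this shows that $\int\log^+|z-z_i|\,d\mu=O(\E)$. It also shows that the region $|z-z_i|\ge cr_i$ contributes $O(\E)$ to $\int\log|z-z_i|\,d\mu$. The same density estimate gives $\operatorname{Var}=O(R^2)$, and the annulus $2R\le|z-z_i|\le3R$ alone gives $\operatorname{Var}\ge cR^{4-n}$. So $\log\operatorname{Var}=O(\E)$.

Suppose that $z_i$ lies in no long cylinder. On the disc $|z-z_i|<\delta_i/2$, the density is within constant factors of a multiple of $|z-z_i|^{-1}$. So the integral of $\log(\delta_i/|z-z_i|)$ over the disc is at most a constant times the area of the disc, and is $O(1)$. Since $\delta_i\ge cr_i$, we get $\int\log|z-z_i|\,d\mu=O(\E)$.

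Suppose now that $z_i$ lies in a long cylinder $C$. The exterior of $C$ contributes $O(\E)$. Inside $C$, write
\[
\log|z-z_i|=\log\left|\frac{z-z_i}{\zeta-2}\right|+\log|\zeta-2| .
\]
The first term is harmonic on $C$ and even in $u$. Its mean on a closed geodesic is an affine and even function of $\im u$, hence a constant. By \eqref{koebe} this constant is $\log\delta_i+O(1)$. By Jensen's formula, the second term has mean $2\pi|\im u|/w_C$ on a closed geodesic, and so mean $\pi m_C/2$ on $C$. By Lemma \ref{long},
\[
\int_C\log|z-z_i|\,d\mu=A_C\Big(\log\delta_i+\frac{\pi m_C}2+O(1)\Big)=-\frac\pi2A_Cm_C+O(\E).
\]
Each long cylinder contains two branch points, which settles $p=2$. \qed

\subsection*{c. Proof of Proposition \ref{y}}

Let $v_0$ be a shortest nonzero vector of $\Lambda$, and put $\lambda=|v_0|$ and $\beta=\beta(v_0)$. The covolume of $\Lambda$ is $1/d\le1/2$, so $\lambda<1$. If $\lambda<1/d$, the only primitive vectors of length at most $1$ are $\pm v_0$. Otherwise there are $O(1)$ such vectors, each with $\beta(v)\le d^2$. It therefore suffices to prove
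\begin{equation}\label{goal}
y=d\beta+O(\E).
\end{equation}
The bound on $\log y$ then follows from $\beta\le\lambda^{-2}$ and $\epsilon\le d\lambda$.

Choose the basis of $N$ with $\im f=y$, and normalize $\eta$ as in \eqref{second}. Decompose $X$ into the cylinders parallel to $v_0$, and write $\eta=G\,du$.

\emph{A pointwise bound.} Consider a conformal embedding of the unit disc in $X$, and a primitive $H$ of $\eta$ on it. Modulo $\Z+f\Z$, the function $H$ takes each value at most $d$ times. Its image thus contains no disc of radius $d$, since such a disc contains $d+1$ points congruent modulo $\Z$. Bloch's theorem gives
\begin{equation}\label{bloch}
(1-|\xi|^2)\,|H'(\xi)|=O(1),\qquad|\xi|<1 .
\end{equation}
Let $s(x)$ be the distance from $x$ to the zeros of $\omega$. The flat disc of radius $\min(s(x),\lambda/2)$ around $x$ is embedded, because it projects injectively to $\C/\Lambda$. Hence
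\begin{equation}\label{Gbound}
|G(x)|=O\big(1/\min(s(x),\lambda)\big).
\end{equation}

\emph{Near the boundaries of the cylinders.} Let $X'$ be the set of points within distance $\lambda$ of the boundary of their cylinder. Its area is $O(\lambda^2)$. Applying \eqref{bloch} to the cones of radius $\epsilon/2$ shows that the integral of $|G|^2$ over $\{s\le\epsilon/4\}$ is $O(1)$. The set $\{s\le r\}$ has area at most $4\pi r^2$, so by \eqref{Gbound} the integral over $\{\epsilon/4\le s\le\lambda\}$ is $O(\E)$. The rest of $X'$ contributes $O(1)$. Thus
\begin{equation}\label{collar}
\int_{X'}|G|^2d\mu=O(\E).
\end{equation}
The set $C\cap X'$ is a union of closed geodesics, on each of which $G$ has mean $x_C/w_C$. So the integral of $|G-x_C/w_C|^2$ over $C\cap X'$ is also $O(\E)$.

\emph{In the middle of the cylinders.} Call $C$ tall if $h_C>2\lambda$, and let $C_0=C\setminus X'$. On $C_0$ we have $G=O(1/\lambda)$, and $w_C\le d\lambda$. In particular $x_C=O(1)$. The squared modulus of each nonconstant Fourier mode of $G$ decays from one end of $C_0$ at rate at least $4\pi/w_C$. By Parseval's identity,
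\[
\int_{C_0}|G-x_C/w_C|^2d\mu\le\frac{w_C}{4\pi}\oint_{\partial C_0}|G|^2\,|du|=O(1).
\]
Inserting these bounds in \eqref{modes} and using \eqref{second}, we obtain
\begin{equation}\label{energy}
d\cdot y=\sum_Cm_C|x_C|^2+O(\E)=\sum_{C\ \rm tall}m_C|x_C|^2+O(\E).
\end{equation}
The second equality holds by \eqref{collar}, because the other cylinders lie in $X'$.

\emph{Conclusion.} If there are several cylinders, the class $\kappa$ of Lemma \ref{gram} is primitive in $N$. By our choice of basis, $1$ is a shortest nonzero vector of $\Z+f\Z$, so $|\eta(\kappa)|\ge d$. Lemma \ref{gram} and \eqref{modes} then give $0\le d\beta\le y$. This also holds for one cylinder, where $\beta=0$. So \eqref{goal} holds whenever $y\le c_2\E$, for any fixed constant $c_2$.

Take $c_2$ large and suppose $y>c_2\E$. By \eqref{energy}, some tall cylinder has $x_C\ne0$, and $|x_C|<y$ because $x_C=O(1)$. An element of $\Z+f\Z$ of modulus less than $y$ is real. By Lemma \ref{gram}, there are then several cylinders and $\eta(\kappa)$ is real. Since $\kappa$ is primitive, $\eta(\kappa)=\pm d$. Lemma \ref{gram} and \eqref{energy} now give $d\cdot y=d^2\beta+O(\E)$, which is \eqref{goal}. \qed

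\end{document}
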